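\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\leaf}{\operatorname{leaf}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tO}{\tilde{O}}

\title{Short Proofs for Streaming Spanning Tree Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Farach-Colton, Hsu, and Tsai [STACS 2020] proved three main theorems on computing spanning trees of an $n$-node graph that arrives as a stream of edge insertions (the insertion-only model) or of insertions and deletions (the turnstile model). We give simpler proofs of all three at full strength. The largest saving is for depth-first search.
\begin{description}
\item[Maximum-Leaf Spanning Trees:] One pass yields a subgraph with $O_\varepsilon(n)$ edges that preserves the maximum number of leaves up to a factor $1-\varepsilon$. We replace the case analysis behind this result by one inequality about stars.
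\item[BFS Trees:] For $p\le\sqrt n$ passes, $\tO(n^2/p^2)$ space suffices with randomness and $\tO(n^2/p)$ space without. We streamline the original argument and remove its sketches.
\item[DFS Trees:] For $p\le\sqrt n$ passes, one deterministic algorithm uses $\tO(n^2/p^2)$ space in both models. This implies both of the original bounds. The proof needs nothing beyond Menger's theorem and textbook graph algorithms. It starts from the observation that $k$ search stacks, run together for $n$ moves in total, form a balanced separator.
\end{description}
\end{abstract}

\section{Introduction}\label{sec:intro}

An arbitrary spanning tree can be found in one pass and $\tO(n)$ space, even if edges may be deleted~\cite{AGM}.\footnote{Space is measured in bits, $\tO(\cdot)$ hides polylogarithmic factors in $n$, and w.h.p.\ means with probability $1-1/n^{\Omega(1)}$.} Trees with more structure are harder to find. Chang, Farach-Colton, Hsu, and Tsai~\cite{CFHT} gave streaming algorithms for maximum-leaf spanning trees (MLST), breadth-first search (BFS) trees, and depth-first search (DFS) trees. In particular, they improved the DFS tradeoff of Khan and Mehta~\cite{KM} and reached $O(\sqrt n)$ passes in $\tO(n)$ space.

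Two recent papers improve on parts of this picture by other methods. Hoppenworth, Li, Mahabadi, and Tarnawski~\cite{HLMT} use a new hopset construction to compute exact shortest paths in $n^{1/3+o(1)}$ passes over an insertion-only stream and $\tO(n)$ space. Cheung, Tsai, and Yen~\cite{CTY} show that single-pass DFS takes $\tO(n^{3/2})$ space in the insertion-only model and $\Omega(n^2)$ space in the turnstile model. We know of no proof of the full DFS tradeoff other than the one in~\cite{CFHT}.

In this paper we reprove the three main theorems of~\cite{CFHT}, using none of that paper's lemmas. Throughout, the node set is known in advance, and the graph $G$ left at the end of the stream is connected, simple, and undirected. A turnstile algorithm is also an insertion-only algorithm.

\paragraph{Maximum-Leaf Spanning Trees:} Write $\leaf(G)$ for the largest number of leaves in a spanning tree of $G$. An \emph{$\varepsilon$-MLST sparsifier} is a connected spanning subgraph $H$ with at most $f(\varepsilon)n$ edges and $\leaf(H)\ge(1-\varepsilon)\leaf(G)$, where $f$ does not depend on $n$.

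\begin{theorem}\label{thm:mlst}
Fix $\varepsilon>0$. An $\varepsilon$-MLST sparsifier can be computed from a stream of length $m$ in one pass and $\tO(f(\varepsilon)n)$ space. In the insertion-only model the algorithm is deterministic and takes $O(n+m)$ time. In the turnstile model it succeeds w.h.p.\ and takes $\tO(n+m)$ time.
\end{theorem}

\paragraph{BFS Trees:} The next theorem is stated in~\cite{CFHT} with the deterministic part restricted to insertion-only streams.

\begin{theorem}\label{thm:bfs}
Let $1\le p\le\sqrt n$. In the turnstile model, $p$ passes suffice to compute a BFS tree with a given root, either w.h.p.\ in $\tO(n^2/p^2)$ space or deterministically in $\tO(n^2/p)$ space.
\end{theorem}

\paragraph{DFS Trees:} The bounds in~\cite{CFHT} are $\tO(n^2/p^2)$ space for a deterministic insertion-only algorithm and $\tO(n^3/p^4)$ space for a randomized turnstile algorithm. Since $n^2/p^2\le n^3/p^4$ for $p\le\sqrt n$, the following statement contains both.

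\begin{theorem}\label{thm:dfs}
Let $1\le p\le\sqrt n$. In the turnstile model, a DFS tree with a given root can be computed deterministically in $p$ passes and $\tO(n^2/p^2)$ space.
\end{theorem}

\subsection{Technical Overview}

\paragraph{Maximum-Leaf Spanning Trees:} We use the sparsifier of~\cite{CFHT} and, as they do, repair an optimal tree with a random dominating set. Such sets are classical~\cite{AS,CWY}. To compare the size of this set with $\leaf(G)$, the original proof extends the dead-leaf case analysis of Kleitman and West~\cite{KW}. We instead apply the inequality $|N[A]|\le\leaf(G)+3|A|$ twice.

\paragraph{BFS Trees:} Here the simplification is modest. The randomized algorithm follows the plan of~\cite{CFHT}, which combines sampled centers~\cite{UY} with staggered starting times~\cite{LMR}. We bound the total memory in use rather than the congestion at each node, and we handle deletions by a folklore binary search with counters. The deterministic bound, which is also related to the work of Elkin~\cite{Elkin}, comes from counting large layers.

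\paragraph{DFS Trees:} The proof in~\cite{CFHT} simulates the parallel algorithm of Aggarwal and Anderson~\cite{AA}, whose path-reduction procedure it uses as a black box. The simulation also needs the two-stage disjoint-paths algorithm of Goldberg, Plotkin, and Vaidya~\cite{GPV}, parallel maximal matching~\cite{II}, and a separate connectivity certificate for each model~\cite{EGIN,GMT}.

We keep the outer recursion of~\cite{AA}, which finds a separator made of few paths and absorbs it into the tree. The difference is that we obtain the separator directly (Lemma~\ref{lem:stacks}). Run $k$ search stacks together, and stop when the finished nodes are as numerous as the unvisited ones. No edge joins these two sets, so the stacks are a separator. For one stack this stopping rule is due to Ben-Eliezer, Krivelevich, and Sudakov~\cite{BKS}. Simultaneous stacks appear in~\cite{GPV} and in Ghaffari, Grunau, and Qu~\cite{GGQ}, but there they are a subroutine of repeated path reduction. Combining the two ideas gives $\tO(\sqrt n)$ passes with no path reduction at all. A recent external-memory algorithm~\cite{EM} also organizes DFS around a small family of paths; we have not compared its construction of them with ours.

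For the rest of the tradeoff we do reduce the number of paths (Lemma~\ref{lem:reduce}). This step is a shortened form of the reduction in~\cite{AA}, proved here in full, and its use of a connectivity certificate comes from~\cite{CFHT}. We build the certificate by a Bor\r{u}vka-style doubling argument (Lemma~\ref{lem:cert}). Certificates of comparable size were already obtainable in few distributed rounds~\cite{Parter} and, with randomness, in one turnstile pass~\cite{AShah}. The point of our construction is that it is short, deterministic, and the same in both models.

\subsection{Paper Organization}

Sections~\ref{sec:mlst}, \ref{sec:bfs}, and~\ref{sec:dfs} prove Theorems~\ref{thm:mlst}, \ref{thm:bfs}, and~\ref{thm:dfs}, respectively. Section~\ref{sec:dfs} depends on the earlier material only through the opening of Section~\ref{sec:bfs}.

\section{Maximum-Leaf Spanning Trees}\label{sec:mlst}

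Assume $n\ge3$. Let $N[A]$ consist of the nodes of $A$ and their neighbors in $G$. A set $S$ \emph{dominates} a node in a subgraph $H$ if it contains that node or one of its neighbors in $H$.

\begin{lemma}\label{lem:stars}
Every node set $A$ satisfies $|N[A]|\le\leaf(G)+3|A|$.
\end{lemma}
\begin{proof}
Join each node of $N[A]\setminus A$ to one neighbor in $A$, and extend this forest of stars to a spanning tree $T$. The number of leaves of $T$ is
\[
2+\sum_v\max\{\deg_T(v)-2,\,0\}\ \ge\ \sum_{a\in A}(\deg_T(a)-2)\ \ge\ |N[A]\setminus A|-2|A|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sparsifier}
Let $H$ be a connected spanning subgraph of $G$ with $\deg_H(v)\ge\min\{\deg_G(v),k\}$ for all $v$. Then $\leaf(H)\ge(1-21\delta)\leaf(G)$, where $\delta=\frac{1+\ln(k+1)}{k+1}$.
\end{lemma}
\begin{proof}
We may assume $\delta<1/21$. Put $\ell=\leaf(G)$, and let $B$ be the set of endpoints of the edges missing from $H$. Every node of $B$ has at least $k$ neighbors in $H$.

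Pick each node of $N[B]$ independently with probability $\pi=\frac{\ln(k+1)}{k+1}$, and add the nodes of $B$ that the picked set fails to dominate in $H$. The expected size of the result is at most $\pi|N[B]|+(1-\pi)^{k+1}|B|\le\delta|N[B]|$. So some set $S$ with $|S|\le\delta|N[B]|$ dominates $B$ in $H$. As $B\subseteq N[S]$, two applications of Lemma~\ref{lem:stars} give
\[
|S|\le\delta(\ell+3|B|)\le\delta(4\ell+9|S|),\qquad\text{and hence}\qquad |S|\le7\delta\ell .
\]

Let $D$ be the set of the $n-\ell$ internal nodes of an optimal tree of $G$. In $H$, the set $D$ dominates every node outside $B$, so $D\cup S$ dominates every node. Moreover, $H[D\cup S]$ has at most $|S|+1$ components. This is clear if $H[D]$ is connected. Otherwise, since $G[D]$ is connected, each component of $H[D]$ contains a node of $B$, and so meets or is adjacent to $S$.

Take a spanning forest of $H[D\cup S]$ and attach all other nodes to it as leaves. There are at least $\ell-|S|$ of these leaves. At most $|S|$ further edges of $H$ complete the forest to a spanning tree, and each destroys at most two leaves. Thus $\leaf(H)\ge\ell-3|S|\ge(1-21\delta)\ell$.
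\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mlst}]
Choose the constant $k$ so that $21\delta\le\varepsilon$. Let $H$ consist of a spanning tree and $\min\{\deg_G(v),k\}$ edges at each node $v$. It has at most $(k+1)n$ edges, and Lemma~\ref{lem:sparsifier} applies.

In the insertion-only model, keep the first $k$ edges at each node. Also maintain a spanning forest by buffering edges and recomputing the forest, in $O(n)$ time, after every $n$ arrivals and at the end.

In the turnstile model we use two standard single-pass sketches, each with $\tO(1)$ update time and each correct w.h.p. The sketch of~\cite{AGM} returns a spanning forest using $\tO(n)$ space and decoding time. An $\ell_0$-sampler~\cite{JST} returns a uniformly random neighbor of a given node using $\tO(1)$ space and decoding time. Run $O(k\log n)$ independent samplers for each $v$. If the neighbors of $v$ are split into $\min\{\deg_G(v),k\}$ nearly equal groups, a sample hits a given group with probability at least $1/(2k)$. So w.h.p.\ every group is hit, and we find enough distinct neighbors.
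\end{proof}

\section{Breadth-First Search Trees}\label{sec:bfs}

Our multi-pass algorithms access the stream only through the following operation.

\begin{lemma}[Listing]\label{lem:list}
Suppose that a rule, computable from the stored data, assigns a set of $O(\log n)$-bit labels to each pair of nodes. The $k$ smallest labels that occur on edges of $G$, or all of them if there are fewer, can be listed deterministically in $O(\log n)$ turnstile passes and $\tO(k)$ additional space.
\end{lemma}
\begin{proof}
After pass $i$ we know the $k$ smallest $i$-bit prefixes of labels that occur, or all of them if there are fewer. In the next pass we count, for each one-bit extension of these prefixes, the edges having a label that starts with it. An insertion adds one and a deletion subtracts one, modulo $n^2$. We keep the $k$ smallest extensions with a nonzero count.
\end{proof}

A \emph{round} is a block of $O(\log n)$ passes in which any number of listings run side by side; their space adds up. For example, in one round and $\tO(nk)$ space, every node can list $k$ of its neighbors that pass a stored test. It can equally find its best neighbor in a stored order.

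To prove Theorems~\ref{thm:bfs} and~\ref{thm:dfs}, it suffices to achieve, for every integer $1\le q\le\sqrt n$, at most $cq\log^5n$ passes and the stated space with $q$ in place of $p$. Here $c$ is a constant. Indeed, we then take $q=\lfloor p/(c\log^5n)\rfloor$. If this is zero, the allowed space is $\tO(n^2)$, and one pass stores the adjacency matrix.

Let $s$ be the root, and let $L_i(u)$ be the set of nodes at distance $i$ from $u$, which is empty for $i<0$. All neighbors of $L_i(u)$ lie in $L_{i-1}(u)\cup L_i(u)\cup L_{i+1}(u)$. We only need the distances from $s$, since one more round then finds a parent for every node.

\subsection{The Deterministic Algorithm}

Let every node list $k=\lceil n/q\rceil$ neighbors, and call it \emph{heavy} if its list is full. Compute the layers $L_i(s)$ in order. If the current layer has no heavy node, the stored lists determine the next layer. Otherwise spend one round listing the neighbors of the layer. In the latter case $|L_{i-1}(s)|+|L_i(s)|+|L_{i+1}(s)|>k$, so this happens at most $3n/k\le3q$ times. We use $O(q)$ rounds and $\tO(n^2/q)$ space.

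\subsection{The Randomized Algorithm}

Let $r=\lceil9n\ln n/q^2\rceil$. At each time $\tau=1,\dots,q$, start searches from $r$ nodes chosen independently and uniformly at random. At time $1$, also start one from $s$. Call all these nodes \emph{centers}.

Until time $2q$, every search advances one layer per round and remembers only its last two layers. This is possible because $L_{i+1}(u)$ consists of the neighbors of $L_i(u)$ outside $L_{i-1}(u)\cup L_i(u)$. A single listing, with labels of the form (search, node), serves all the searches. Whenever a search reaches a center, we record the distance in a table.

\paragraph{Space.} The table has at most $(qr+1)^2=\tO(n^2/q^2)$ entries. Let $Z_t=\sum|L_{t-\tau}(u)|$, summed over the random searches, where $u$ is the center of a search and $\tau$ its starting time. The terms are independent and lie in $[0,n]$. For a uniformly random node $u$,
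\[
\mathbf E[Z_t]\le r\sum_{i\ge0}\mathbf E|L_i(u)|=rn .
\]
By a Chernoff bound, $\Pr[Z_t>2rn]\le e^{-r/3}\le n^{-3}$. The round from time $t$ to $t+1$ handles $O(n+Z_{t-1}+Z_t+Z_{t+1})$ items. So w.h.p.\ a budget of $\tO(rn)=\tO(n^2/q^2)$ is never exceeded. If it is exceeded, we abort.

\paragraph{Distances.} Fix a shortest path from $s$ to each node. These paths have at most $n^2$ subpaths of $q$ nodes, and each subpath avoids all centers with probability at most $(1-q/n)^{qr}\le n^{-9}$. Hence, w.h.p., consecutive centers on every fixed path are at most $q$ apart, and the end of the path is within distance $q$ of its last center.

Each search reaches depth at least $q$. So a shortest-path computation in the table gives $d(u)=\dist(s,u)$ for every center $u$. Set $d(v)=\infty$ at the other nodes, and perform $q$ rounds of the update
\[
d(v)\gets\min\Bigl\{d(v),\ 1+\min_{vw\in E(G)}d(w)\Bigr\}.
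\]
The values never fall below the true distances, and they become exact along every fixed path. We used $O(q)$ rounds, which completes the proof of Theorem~\ref{thm:bfs}.

\section{Depth-First Search}\label{sec:dfs}

A \emph{separator} of an $n$-node graph is a node set whose removal leaves no component with more than $n/2$ nodes. A \emph{$k$-path separator} is a separator given as a union of at most $k$ node-disjoint paths. A single node counts as a path.

The lemmas below also apply to an induced subgraph whose node set is stored. In that case $n$ is the size of the subgraph, except inside logarithms. We use freely that a spanning forest takes $O(\log n)$ rounds and $\tO(n)$ space by Bor\r{u}vka's algorithm: in each round, every current component lists one edge leaving it.

\subsection{A Simple Algorithm for Near-Linear Space}

\begin{lemma}\label{lem:stacks}
For $1\le k\le n$, a $k$-path separator can be found in $\lceil n/k\rceil$ rounds and $\tO(n+k^2)$ space.
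\end{lemma}
\begin{proof}
Keep $k$ stacks, initially empty. Each node is \emph{idle}, on a stack, or \emph{dead}, and initially all nodes are idle. The stacks take turns making one move:
\begin{itemize}
\item If the stack is empty, push any idle node.
\item If its top node has an idle neighbor, push such a neighbor.
\item Otherwise pop the top node and declare it dead.
\end{itemize}
Each stack is a path. No dead node has an idle neighbor, because no node ever returns to being idle. Every move decreases $\#\text{idle}-\#\text{dead}$ by exactly one, and while this difference is positive an idle node is available. Stop after $n$ moves, when it reaches zero. The idle and dead sets then have equal size, at most $n/2$, and no edge joins them. So the stacks form a separator.

One round suffices for all $k$ stacks to move. At its start, each top node lists $k$ idle neighbors. The other stacks take at most $k-1$ nodes before its turn. So if none of its listed neighbors is still idle, then its list was complete and it has no idle neighbor.
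\end{proof}

\paragraph{Peeling.} A \emph{task} is a connected induced subgraph $C$ together with a root. Initially the only task is $G$. To \emph{peel} a path $P$ of $C$ that starts at the root, add $P$ to the output tree. Then, for each component $C'$ of $C-P$, take the last node $u$ of $P$ with a neighbor in $C'$. Make one such neighbor a child of $u$ and the root of a new task $C'$.

Every edge from $C'$ to $P$ ends at $u$ or at an ancestor of $u$, and no edge joins two of the new tasks. By induction, any sequence of peelings that exhausts $G$ produces a DFS tree. Peeling a given path in every task at once takes a spanning forest computation and one more round.

\begin{lemma}[Absorption, after~\cite{AA}]\label{lem:absorb}
Suppose that every task has a stored $N$-path separator. In $O(N\log^2n)$ rounds and $\tO(n)$ space, we can peel paths so that every remaining task has at most half as many nodes as the task it came from.
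\end{lemma}
\begin{proof}
Call the separator paths \emph{pieces}. In one step, every task that contains a piece walks from its root along a spanning tree until it first meets a piece. It continues along that piece to the farther end and peels the whole walk.

What remains of that piece is a possibly empty path with fewer than half as many nodes, and the other pieces are untouched. Each piece is connected, so it lies within one task. Until a separator is exhausted, every step halves at least one of its pieces. Hence all separators are in the tree after $O(N\log n)$ steps, each costing $O(\log n)$ rounds.
\end{proof}

Alternating Lemmas~\ref{lem:stacks} and~\ref{lem:absorb} for $O(\log n)$ stages, with $k=\lceil\sqrt{|C|}\,\rceil$ in each task $C$, already gives a DFS tree in $\tO(\sqrt n)$ passes and $\tO(n)$ space. To use fewer passes we need more stacks, and then there are too many paths to absorb one at a time. The next two subsections reduce their number.

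\subsection{Sparse Certificates}

A spanning subgraph $H$ of $G$ is a \emph{$k$-certificate} if $H-X$ and $G-X$ have the same components for every set $X$ of fewer than $k$ nodes.

\begin{lemma}\label{lem:cert}
A $k$-certificate can be found in $O(\log n)$ rounds and $\tO(nk)$ space. The same holds for any graph obtained from $G$ by deleting and contracting stored node sets.
\end{lemma}
\begin{proof}
Let $L=\lfloor\log_2n\rfloor+1$. We build spanning subgraphs $H_0\subseteq\dots\subseteq H_L$, where $H_0$ has no edges. An edge $uv$ of $G$ is \emph{weak at time $t$} if deleting some set of fewer than $k$ other nodes leaves $u$ and $v$ disconnected in $H_t$. A flow computation in memory tests this condition. To form $H_{t+1}$, every node lists $kL$ of its weak edges, and all listed edges are added. Thus $H_L$ has at most $nkL^2$ edges.

We claim the following for $0\le t\le L$. \emph{If $u$ is on an edge that is weak at time $t$, and $X$ is a set of at most $k(L-t)$ nodes other than $u$, then the component of $u$ in $H_t-X$ has at least $2^t$ nodes.}

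This is trivial for $t=0$. For $t\ge1$, the weak edge at $u$ was also weak at time $t-1$ but was not added. So $u$ listed $kL>|X|$ other edges, and one of them, $uw$, has $w\notin X$. As $uw$ was weak at time $t-1$, some set $X'$ of fewer than $k$ other nodes disconnects $u$ from $w$ in $H_{t-1}$. The components of $u$ and $w$ in $H_{t-1}-(X\cup X')$ are therefore disjoint. By induction each has at least $2^{t-1}$ nodes. The edge $uw$ joins them in $H_t-X$, which proves the claim.

Since $2^L>n$, no edge is weak at time $L$. So whenever $|X|<k$, the ends of every edge of $G-X$ are connected in $H_L-X$, as required. We only listed distinct neighbors, and Lemma~\ref{lem:list} can do this just as well after deletions and contractions.
\end{proof}

\subsection{Reducing the Number of Paths}

\begin{lemma}\label{lem:reduce}
Given an $N$-path separator and an integer $1\le j\le N$, a $3j$-path separator can be found in $O((N/j)\log^2n)$ rounds and $\tO(nj)$ space.
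\end{lemma}
\begin{proof}
We maintain a separator $W$ partitioned into paths. Some of these are \emph{stacks}, whose nodes have heights $1,2,\dots$ in order, and the rest are \emph{targets}. Initially all are targets.

A \emph{link} is a path from a stack node to a target node whose interior avoids $W$. A \emph{linkage} is a set of node-disjoint links, no two of which share a stack or a target. Its \emph{value} is the sum of the heights at which its links start. Repeat the following steps.
\begin{enumerate}
\item If $W$ has at most $j$ paths, return it. Otherwise turn targets into stacks until there are exactly $j$ stacks.
\item Find a linkage of maximum value. Let $Y$ consist of the stacks, the interiors of the links, and the linked targets. These are at most $3j$ disjoint paths. If $Y$ is a separator, return it.
\item Drop from each linked stack the nodes above the start of its link. Extend the stack along the link, and then along the target to its farther end. The rest of that target, if any, remains a target. Drop each unlinked stack entirely. The resulting paths form the new $W$.
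\end{enumerate}

\paragraph{Correctness.} We must show that the set $W'$ produced by Step~3 is a separator. Let $U$ be the union of the unlinked targets and $Z$ the set of dropped nodes. Then $W\subseteq Y\cup U$ and $W'=(Y\setminus Z)\cup U$. Since Step~2 did not return, $G-Y$ has a component $B$ with more than $n/2$ nodes. It meets $U$, because $W$ is a separator.

No node $z\in Z$ has a neighbor in $B$. Otherwise, walk from $z$ through $B$ until first reaching $U$. This is a link to an unlinked target, and it is disjoint from all chosen links. It starts higher than the link of $z$'s stack, if that stack has one. Using it for that stack would increase the value of the linkage.

Thus all neighbors of $B$ outside $B$ lie in $Y\setminus Z\subseteq W'$, and each component of $G-W'$ is either disjoint from $B$ or contained in $B$. In the first case it has fewer than $n/2$ nodes. In the second it avoids $Y\cup U\supseteq W$, and so has at most $n/2$ nodes.

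\paragraph{Number of Iterations.} Give a target with $a$ nodes the weight $\lfloor\log_2a\rfloor+1$. The total weight starts at $O(N\log n)$. Between consecutive executions of Step~2, each of the $j$ stacks either halves a target or is replaced by one. So the total weight drops by at least $j$, and there are $O((N/j)\log n)$ iterations.

\paragraph{Implementation.} Testing $Y$ takes a spanning forest computation, so it remains to find the linkage. Form $G^*$ from $G$ by deleting the stacks and contracting each target to a \emph{sink}. Store a $j$-certificate $H$ of $G^*$. For each stack $S$ and each node $x$ of $G^*$, also store an edge from $x$ to its highest neighbor on $S$, if there is one. This takes $O(\log n)$ rounds and $\tO(nj)$ space.

The stored edges contain a linkage of maximum value. To see this, take an optimal linkage, and let $I$ be the set of second nodes of its links, viewed in $G^*$. There are $|I|\le j$ disjoint paths from $I$ to the sinks in $G^*$. Hence no set of fewer than $|I|$ nodes separates $I$ from the sinks in $G^*$, and so none does in $H$. By Menger's theorem, $H$ has $|I|$ disjoint paths from $I$ to the sinks, each meeting the sinks only in its last node. Precede the path from $x\in I$ with the stored edge to $x$ from the stack whose link used $x$. No starting height decreases, so this linkage is also optimal.

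Finding a best linkage among the stored edges is a minimum-cost flow problem with unit node capacities, which we solve in memory. One more round replaces the last edge of each link by a corresponding edge of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dfs}]
Let $b=\lceil n/q^2\rceil$. In each stage, all tasks $C$ do the following in parallel.
\begin{enumerate}
\item Find a $\lceil|C|/q\rceil$-path separator by Lemma~\ref{lem:stacks}. This takes at most $q$ rounds and gives at most $qb$ paths.
\item While the separator has $N\ge4$ paths, apply Lemma~\ref{lem:reduce} with $j=\min\{b,\lfloor N/4\rfloor\}$. Each application leaves at most $3N/4$ paths. It takes $O(q\log^2n)$ rounds, since $N/j\le\max\{q,7\}$.
\item Absorb the at most three remaining paths by Lemma~\ref{lem:absorb}.
\end{enumerate}
A stage takes $O(q\log^3n)$ rounds and halves the size of the largest task. So the tree is complete after $O(q\log^4n)$ rounds, which is $O(q\log^5n)$ passes. The tasks are disjoint, so the space is
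\[
\tO\Bigl(n+\sum_C\bigl(\lceil|C|/q\rceil^2+|C|\,b\bigr)\Bigr)=\tO(n^2/q^2).
\]
The choice of $q$ made after Lemma~\ref{lem:list} completes the proof.
\end{proof}

\section{Conclusion}

We gave elementary proofs of the three main theorems of~\cite{CFHT}, and the DFS proof shows in addition that deletions require neither randomness nor a worse tradeoff. In near-linear space, our DFS algorithm balances the $n/k$ rounds needed to find $k$ separator paths against the $\tO(k)$ rounds needed to absorb them. We do not know whether polynomially fewer than $\sqrt n$ passes suffice, as they now do for shortest paths~\cite{HLMT}.

\begin{thebibliography}{99}

\bibitem{AA} A.~Aggarwal and R.~J. Anderson. A random NC algorithm for depth first search. \emph{Combinatorica}, 8(1):1--12, 1988.

\bibitem{AGM} K.~J. Ahn, S.~Guha, and A.~McGregor. Analyzing graph structure via linear measurements. In \emph{SODA}, pages 459--467, 2012.

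\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}, Chapter~1. Wiley.

\bibitem{AShah} S.~Assadi and V.~Shah. Tight bounds for vertex connectivity in dynamic streams. arXiv:2211.04685, 2022.

\bibitem{BKS} I.~Ben-Eliezer, M.~Krivelevich, and B.~Sudakov. The size Ramsey number of a directed path. \emph{J. Combin. Theory Ser. B}, 102(3):743--755, 2012.

\bibitem{CWY} Y.~Caro, D.~B. West, and R.~Yuster. Connected domination and spanning trees with many leaves. \emph{SIAM J. Discrete Math.}, 13(2):202--211, 2000.

\bibitem{CFHT} Y.-J. Chang, M.~Farach-Colton, T.-S. Hsu, and M.-T. Tsai. Streaming complexity of spanning tree computation. In \emph{STACS}, pages 34:1--34:19, 2020. arXiv:2001.07672.

\bibitem{CTY} T.-M. Cheung, M.-T. Tsai, and T.-C. Yen. A space separation for single-pass DFS trees in insertion-only and turnstile streams. arXiv:2612.02143, 2026.

\bibitem{Elkin} M.~Elkin. Distributed exact shortest paths in sublinear time. In \emph{STOC}, pages 757--770, 2017.

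\bibitem{EGIN} D.~Eppstein, Z.~Galil, G.~F. Italiano, and A.~Nissenzweig. Sparsification -- a technique for speeding up dynamic graph algorithms. \emph{J. ACM}, 44(5):669--696, 1997.

\bibitem{EM} \emph{External-memory BFS, shortest paths, and DFS in near-optimal I/Os}. arXiv:2612.25051, 2026.

\bibitem{GGQ} M.~Ghaffari, C.~Grunau, and J.~Qu. Nearly work-efficient parallel DFS in undirected graphs. arXiv:2304.09774, 2023.

\bibitem{GPV} A.~V. Goldberg, S.~A. Plotkin, and P.~M. Vaidya. Sublinear-time parallel algorithms for matching and related problems. \emph{J. Algorithms}, 14(2):180--213, 1993.

\bibitem{GMT} S.~Guha, A.~McGregor, and D.~Tench. Vertex and hyperedge connectivity in dynamic graph streams. In \emph{PODS}, pages 241--247, 2015.

\bibitem{HLMT} G.~Hoppenworth, G.~Z. Li, S.~Mahabadi, and J.~Tarnawski. Semi-streaming reachability and shortest paths in $n^{1/3+o(1)}$ passes. arXiv:2611.05061, 2026.

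\bibitem{II} A.~Israeli and A.~Itai. A fast and simple randomized parallel algorithm for maximal matching. \emph{Inf. Process. Lett.}, 22(2):77--80, 1986.

\bibitem{JST} H.~Jowhari, M.~Sa\u{g}lam, and G.~Tardos. Tight bounds for $\ell_p$ samplers, finding duplicates in streams, and related problems. In \emph{PODS}, pages 49--58, 2011.

\bibitem{KM} S.~Khan and S.~K. Mehta. Depth first search in the semi-streaming model. In \emph{STACS}, 2019. arXiv:1901.03689.

\bibitem{KW} D.~J. Kleitman and D.~B. West. Spanning trees with many leaves. \emph{SIAM J. Discrete Math.}, 4(1):99--106, 1991.

\bibitem{LMR} F.~T. Leighton, B.~M. Maggs, and S.~B. Rao. Packet routing and job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps. \emph{Combinatorica}, 14(2):167--186, 1994.

\bibitem{Parter} M.~Parter. \~Optimal vertex fault-tolerant spanners in \~Optimal time: sequential, distributed and parallel. arXiv:2209.02990, 2022.

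\bibitem{UY} J.~D. Ullman and M.~Yannakakis. High-probability parallel transitive-closure algorithms. \emph{SIAM J. Comput.}, 20(1):100--125, 1991.

\end{thebibliography}

\end{document}
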